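# CIRCLE SUMS AND EVEN 4–MANIFOLDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Bohr's theorem on the geography of non–spin 4–manifolds with even intersection form, in a slightly larger range. Every required manifold is obtained from one with fundamental group $\mathbb Z_2$ by a single gluing along $S^1\times S^2$.

Call a 4–manifold *even* if its integral intersection form is even. Spin manifolds are even, but the converse can fail when the first homology has 2–torsion, as in N. Habegger's example of signature $-8$ [8]. P. Teichner studied the signatures of such manifolds by bordism methods [10], and C. Bohr obtained simultaneous control of the signature and the Euler characteristic [4]. The purpose of this note is to prove Bohr's theorem by elementary means, in the following form.

**Theorem 1.** *Let $n>0$ be even and let $\Pi$ be $\mathbb Z_n$, $\mathbb Z\oplus\mathbb Z_n$ or $\mathbb Z^3\oplus\mathbb Z_n$. For every even integer $x$ and every multiple $y$ of eight with*
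$$x>\tfrac{11}{8}|y|,$$
*there is an even, non–spin 4–manifold $X$ with $\pi_1(X)\cong\Pi$, $\chi(X)=x$ and $\sigma(X)=y$.*

This contains [4, Theorem 1], where $y\ge0$ and $x\ge\frac{11}{8}y+2$. For $y\equiv8\bmod16$, it also covers the line $x=\frac{11}{8}|y|+1$.

The proof in [4] uses R. Stong's indeterminacy of the Kervaire–Milnor invariant [9] to produce a surface with vanishing Arf invariant. That surface is turned into an embedded sphere after stabilization, and the sphere is blown down. We need none of these steps. For $\Pi=\mathbb Z_2$, the theorem follows from two classical examples by taking connected sums. One then passes to the other groups by a sum along a circle, and the Mayer–Vietoris sequence shows that the result is still even. Sections 1 and 2 contain the whole proof.

Neither the gluing nor the two examples are new. R. İ. Baykur, A. Stipsicz and Z. Szabó use circle sums to change fundamental groups in their work on exotic smooth structures [3]. The closest construction is that of V. Bais and R. Torres [2], who pass from $\mathbb Z_2$ to $\mathbb Z_{2p}$ by exactly the gluing we use for cyclic $\Pi$. Our point is that this operation, together with a simple criterion for evenness, proves all of Theorem 1.

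Section 3 is not needed for Theorem 1. It gives direct proofs of two further results of [4], on changing the signature by eight and on changing the Arf invariant of a surface.

Unless they are pieces of a decomposition, our 4–manifolds are smooth, closed, connected and oriented. Besides basic algebraic topology, the proof of Theorem 1 uses the following standard facts (see [7] for all but the last).

- The signature is additive under gluing along closed 3–manifolds (Novikov).
- One has $c\cdot c\equiv\langle w_2(X),c\rangle\bmod2$ for $c\in H_2(X;\mathbb Z)$ (Wu).
- The signature of a spin 4–manifold is divisible by 16 (Rokhlin).
- A smooth quartic surface in $\mathbb CP^3$ is simply connected and spin, with $\chi=24$ and $\sigma=-16$.
- The cokernel of $\pi_2(X)\to H_2(X;\mathbb Z)$ is $H_2(\pi_1(X);\mathbb Z)$ (Hopf).

## 1. Circle sums

In this section, we describe the gluing and compute its effect on the invariants in Theorem 1.

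**Definition 1.** Let $\alpha\subset M$ and $\beta\subset N$ be oriented embedded circles in 4–manifolds. Identify a tubular neighborhood of each with $S^1\times D^3$, respecting orientations, and let $M_0$ and $N_0$ be the complements of the interiors of these neighborhoods. The *circle sum* along $\alpha$ and $\beta$ is
$$X=M_0\cup_{S^1\times S^2}N_0,$$
glued by the identity on $S^1$ and a reflection on $S^2$.

The manifold $X$ may depend on the framings of the circles, but any choice will do.

**Lemma 1.** *The circle sum has the following properties.*

1. *$\chi(X)=\chi(M)+\chi(N)$ and $\sigma(X)=\sigma(M)+\sigma(N)$.*
2. *If $\pi_1(N)=\mathbb Z_2$ is generated by $\beta$, then $\pi_1(X)$ is the quotient of $\pi_1(M)$ by the relation $\alpha^2=1$.*
3. *If $N$ is not spin, then $X$ is not spin.*
4. *If $M$ and $N$ are even and $\alpha$ has infinite order in $H_1(M;\mathbb Z)$, then $X$ is even.*

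*Proof.* (1) Use additivity, together with $\chi(S^1\times D^3)=\chi(S^1\times S^2)=0$ and $\sigma(S^1\times D^3)=0$.

(2) The circles have codimension three, so $\pi_1(M_0)=\pi_1(M)$ and $\pi_1(N_0)=\pi_1(N)$. By van Kampen's theorem, $\pi_1(X)$ is obtained from $\pi_1(M)$ by adding a generator $\beta$ and the relations $\beta^2=1$ and $\beta=\alpha$.

(3) By excision, $H^2(N,N_0;\mathbb Z_2)=H^2(S^1\times D^3,S^1\times S^2;\mathbb Z_2)=0$. Hence $w_2(N)\ne0$ restricts to a non–zero class on $N_0$. This restriction is $w_2(N_0)$, which is also the restriction of $w_2(X)$.

(4) Consider the integral Mayer–Vietoris sequence
$$H_2(M_0)\oplus H_2(N_0)\longrightarrow H_2(X)\longrightarrow H_1(S^1\times S^2)\longrightarrow H_1(M_0)\oplus H_1(N_0).$$
The last map is injective, because $\alpha$ has infinite order in $H_1(M_0)=H_1(M)$. So the first map is onto, and each class in $H_2(X)$ is a sum $c+d$ of classes supported in the interiors of $M_0$ and $N_0$. Its square is $c\cdot c+d\cdot d$. These two numbers can be computed in $M$ and in $N$, so both are even. □

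## 2. Constructing even 4–manifolds

We begin with the group of order two. The first building block below is the rational homology sphere $L_2'$ of [1], and the second is a model of the Enriques surface (compare [8]). We verify the properties that we need.

**Lemma 2.** *If $x$ is even, $y$ is a multiple of eight and $x>\frac{11}{8}|y|$, then there is an even, non–spin 4–manifold $N$ with $\pi_1(N)=\mathbb Z_2$, $\chi(N)=x$ and $\sigma(N)=y$.*

*Proof.* Let $G$ be the quotient of $S^2\times S^2$ by the free, orientation preserving involution $(p,q)\mapsto(-p,-q)$. Then $\pi_1(G)=\mathbb Z_2$ and $\chi(G)=2$. Thus $b_2(G)=0$, so $G$ is even and has signature zero. The diagonal descends to a projective plane in $G$ whose normal bundle is isomorphic to its tangent bundle. On this plane, $TG$ has total Stiefel–Whitney class $(1+t+t^2)^2=1+t^2$, where $t$ generates $H^1(\mathbb RP^2;\mathbb Z_2)$. Hence $G$ is not spin.

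Next let
$$K=\{z_0^4+z_1^4+z_2^4+z_3^4=0\}\subset\mathbb CP^3.$$
Complex conjugation preserves the orientation of $K$, and it acts freely because $K$ has no real points. The quotient $E$ has $\pi_1(E)=\mathbb Z_2$, $\chi(E)=12$ and $\sigma(E)=-8$. By Rokhlin's theorem, it is not spin. Since $H_2(\mathbb Z_2;\mathbb Z)=0$, every class in $H_2(E;\mathbb Z)$ is spherical and therefore lifts to $K$. As $w_2(E)$ pulls back to $w_2(K)=0$, Wu's formula shows that $E$ is even.

We are free to reverse orientations, so we may assume $y\le0$. Put
$$N'=\begin{cases}G\,\#\,kK&\text{if }y=-16k,\\ E\,\#\,kK&\text{if }y=-16k-8.\end{cases}$$
Then $\sigma(N')=y$, and $\chi(N')$ is $22k+2$ or $22k+12$, respectively. In both cases this is the least even integer greater than $\frac{11}{8}|y|$. Let $N$ be the connected sum of $N'$ with $\frac12(x-\chi(N'))$ copies of $S^2\times S^2$. Adding simply connected spin summands preserves the fundamental group, evenness and the non–vanishing of $w_2$, so $N$ is as required. □

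*Proof of Theorem 1.* According to the three cases, let $M$ be $S^1\times S^3$, $T^2\times S^2$ or $T^4$. This manifold is even, has $\chi(M)=\sigma(M)=0$, and has fundamental group $\mathbb Z$, $\mathbb Z^2$ or $\mathbb Z^4$. Let $e$ be a basis element of this group, and choose an embedded circle $\alpha\subset M$ representing $\frac n2e$. Take $N$ from Lemma 2 and an embedded circle $\beta$ generating $\pi_1(N)$.

By Lemma 1, the circle sum $X$ along $\alpha$ and $\beta$ is even and not spin, has $\chi(X)=x$ and $\sigma(X)=y$, and satisfies
$$\pi_1(X)=\pi_1(M)/\langle ne\rangle\cong\Pi.\qquad\square$$

**Example 1.** For $\Pi=\mathbb Z_n$, the range in Theorem 1 is optimal if the 11/8–conjecture holds. Indeed, let $X$ be even with this fundamental group. By Wu's formula, $w_2$ of the universal covering vanishes on all integral classes, so the covering is spin. It has second Betti number $n\chi(X)-2$ and signature $n\sigma(X)$. The conjectured inequality $b_2\ge\frac{11}{8}|\sigma|$ for the covering then forces $\chi(X)>\frac{11}{8}|\sigma(X)|$.

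## 3. Detectable classes

For a 4–manifold $X$ with fundamental group $\Pi$, let $u\colon X\to K(\Pi,1)$ classify the universal covering. Recall that a class in $H^2(X;\mathbb Z_2)$ which vanishes on the universal covering equals $u^*w$ for a unique $w\in H^2(\Pi;\mathbb Z_2)$. Following [4], we call $w$ *detectable* if $\varphi^*w\ne0$ for some homomorphism $\varphi\colon\mathbb Z_2\to\Pi$. In both proofs below we fix such a $\varphi$ and write $a$ for the image of the generator.

The next statement is the part of [4, Theorem 5] on which the other geography results of that paper rest. The stable diffeomorphism also asserted there is not considered here.

**Theorem 2.** *If $w_2(X)=u^*w$ with $w$ detectable, then there is a 4–manifold $Y$ with fundamental group $\Pi$ such that $w_2(Y)$ is the pullback of $w$, $\sigma(Y)=\sigma(X)-8$ and $\chi(Y)=\chi(X)+12$.*

*Proof.* Let $Y=X_0\cup E_0$ be the circle sum of $X$ and $E$ along $a$ and the generator of $\pi_1(E)$. Since $a^2=1$, Lemma 1 gives the stated values of $\pi_1$, $\sigma$ and $\chi$. The inclusion $E_0\subset Y$ induces $\varphi$.

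The class $w_2(E)$ is non–zero and vanishes on $K$. It is therefore the pullback of the only non–zero element of $H^2(\mathbb Z_2;\mathbb Z_2)$, which is $\varphi^*w$. So $w_2(Y)$ and the pullback of $w$ agree on both $X_0$ and $E_0$. Finally, $H^1(E_0;\mathbb Z_2)\to H^1(S^1\times S^2;\mathbb Z_2)$ is onto. By the Mayer–Vietoris sequence, a class in $H^2(Y;\mathbb Z_2)$ is then determined by these two restrictions. □

Now let $F\subset X$ be a closed, connected, oriented surface which is *$\pi_1$–null*, meaning that $\pi_1(F)\to\Pi$ is trivial. Suppose that $w_2(X)+PD[F]=u^*w$ for some $w$. Given an embedded circle $c\subset F$, choose an immersed disk $D$ which is bounded by $c$ and normal to $F$ along $c$, and put
$$q(c)=D\cdot F+e(D)\bmod2.$$
Here $D\cdot F$ counts interior intersections, and $e(D)$ is the obstruction to extending the normal field of $c$ in $F$ to a nowhere vanishing normal field on $D$. This defines a quadratic refinement of the intersection form on $H_1(F;\mathbb Z_2)$, whose Arf invariant is denoted by $\mathrm{Arf}(F)$ [5, 6].

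The following is the central assertion of [4, Theorem 4]. As in [4] and [9], the change comes from a projective plane, but an explicit torus takes the place of the Kervaire–Milnor invariant.

**Theorem 3.** *If $w$ is detectable, then $[F]$ is represented by a $\pi_1$–null surface $F'\subset X$ with $\mathrm{Arf}(F')\ne\mathrm{Arf}(F)$.*

*Proof.* Let $V\cong S^1\times D^3$ be a neighborhood, disjoint from $F$, of a circle representing $a$. View $V$ as the mapping torus of the rotation $\rho(x_1,x_2,x_3)=(-x_1,x_3,x_2)$ of a large ball in $\mathbb R^3$. Let $m$ be the circle in the $(x_1,x_2)$–plane with center $(1,0,0)$ and radius 2. The Hopf link $m\cup\rho(m)$ sweeps out a torus $T\subset V$. The segment $[-1,1]$ of the $x_1$–axis sweeps out a Möbius band $B$, which meets $T$ exactly in $l=\partial B$. The curves $m$ and $l$ intersect once on $T$, and $l$ represents $a^2=1$. Thus $T$ is $\pi_1$–null, and it is nullhomologous in $V$.

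Join $F$ to $T$ by a thin tube. The result is a $\pi_1$–null surface $F'$ homologous to $F$; let $q'$ be its quadratic form. By general position, the tube can be taken to miss $B$ and all the disks we use. A disk with boundary on $F$ meets $T$ an even number of times, since $T$ bounds in $V$. Hence
$$\mathrm{Arf}(F')=\mathrm{Arf}(F)+q'(m)\,q'(l).$$
The flat disk bounded by $m$ has $e=0$ and meets $\rho(m)$ once, so $q'(m)=1$.

To compute $q'(l)$, choose a disk $D$ that leaves $l$ in the direction opposite to $B$. Then $A=B\cup D$ is an immersed projective plane inducing $\varphi$ on fundamental groups. Let $\nu$ be its normal bundle. Near $l$, we can push $A$ off $T$ in the direction normal to both surfaces, so $A\cdot F'\equiv D\cdot F'\bmod2$. The $\rho$–equivariant field $(0,1-x_1,1+x_1)$ on the segment extends the normal field of $l$ in $T$ over $B$ without zeros, so $\langle w_2(\nu),[A]\rangle\equiv e(D)\bmod2$. Moreover $w_1(\nu)=w_1(A)$, and hence
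$$w_2(TX|_A)=w_2(A)+w_1(A)^2+w_2(\nu)=w_2(\nu).$$
Altogether,
$$q'(l)=\langle w_2(X)+PD[F'],[A]\rangle=\langle u^*w,[A]\rangle=1,$$
because $\varphi^*w\ne0$ and $H^2(\mathbb Z_2;\mathbb Z_2)\to H^2(\mathbb RP^2;\mathbb Z_2)$ is an isomorphism. □

## References

[1] M. Arabadji and P. Morgan, *Irreducible 4–manifolds with order two fundamental group and even intersection form*, arXiv:2510.17047.

[2] V. Bais and R. Torres, *A cut–and–paste mechanism to introduce fundamental group and construct new four–manifolds*, arXiv:2505.23167.

[3] R. İ. Baykur, A. I. Stipsicz and Z. Szabó, *Smooth structures on four–manifolds with finite cyclic fundamental groups*, arXiv:2406.09007.

[4] C. Bohr, *Immersed projective planes, Arf invariants and even 4–manifolds*, arXiv:math/0201163.

[5] C. Bohr, *Embedded spheres and 4–manifolds with spin coverings*, arXiv:math/0110301.

[6] M. Freedman and R. Kirby, *A geometric proof of Rochlin's theorem*, Proc. Sympos. Pure Math. 32, Part 2 (1978), 85–97.

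[7] R. Gompf and A. Stipsicz, *4–manifolds and Kirby calculus*, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

[8] N. Habegger, *Une variété de dimension 4 avec forme d'intersection paire et signature $-8$*, Comment. Math. Helv. 57 (1982), 22–24.

[9] R. Stong, *Existence of $\pi_1$–negligible embeddings in 4–manifolds: a correction to Theorem 10.5 of Freedman and Quinn*, Proc. Amer. Math. Soc. 120 (1994), 1309–1314.

[10] P. Teichner, *On the signature of four–manifolds with universal covering spin*, Math. Ann. 295 (1993), 745–759.
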